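# The reaction $D+D\to\emptyset$ in the raise and peel model: the exact density of defects at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the raise and peel model with defects, particles make long jumps through a medium which they modify, and annihilate in pairs. Alcaraz and Rittenberg simulated this process starting from a lattice full of defects and fitted the density by $0.322/t+0.334/t^2$. We compute the density exactly, for every $t$, in terms of a solution of the third Painlevé equation. We prove that $t\rho(t)$ increases to $1/3$ and that $\rho$ has a complete asymptotic expansion, which starts with $1/(3t)-1/(9\sqrt3\,t^2)$. On a lattice of $L$ sites the mean number of defects differs from $L\rho(t)$ by an amount bounded uniformly in $t$ and $L$. Conformal invariance is not assumed.

## I. Introduction

The raise and peel model [1] is a Markov process generated by the Temperley-Lieb algebra with loop weight one. Alcaraz and Rittenberg [2] enlarged its configuration space by defects $D$, which hop over clusters and react as $D+D\to\emptyset$. They argued from conformal invariance that the density of defects decays like $1/t$, and their simulations gave
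$$\rho(t)\approx \frac{0.322}{t}+\frac{0.334}{t^2}.\tag{1}$$
They did not see the factor $\ln t$ which appears for independent Lévy flights with the same exponent. Later work on the model dealt with stationary profiles [3] and long-time averages of avalanches [4].

Results on percolation bear on the first term of (1). Cardy's formula for the mean number of crossing clusters [5] gives $\sqrt3/4$ clusters per unit aspect ratio. With two defects per cluster and the sound velocity $v_s=3\sqrt3/2$, this predicts the amplitude $1/3$. Conformal invariance is a theorem on the triangular lattice [6] and has recently been announced for the square lattice [7]. A scaling limit, however, determines neither the corrections nor the density at finite times.

The closest lattice result is due to de Gier, Nienhuis and Ponsaing [8]. Under a technical assumption, they expressed the current between the two sides of a strip of the $O(1)$ loop model through symplectic characters. Gorin and Panova [9] found the asymptotics of these characters when all but finitely many variables equal one. Continuous time requires a different limit, in which all the variables approach a singular point as their number grows.

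In this paper we obtain $\rho(t)$ exactly for all $t\ge0$. To our knowledge this has not been done before. Several of our tools have been used elsewhere:

- An initial state is treated as an integrable boundary, as for quantum quenches [10].
- A density is computed as the derivative of an eigenvalue, as in [4,11].
- The eigenvalue is constrained by product identities of the kind used in [12].
- A symmetry of order three is exploited, as in Stroganov's work [13].

The function $Y$ of Sec. III is essentially the current of [8], but we use neither the formula nor the assumption of that paper. Painlevé equations are known for other observables of related models, namely off-critical polymers [14] and the supersymmetric XYZ chain [15].

Section II recalls the model and states the result. In Sec. III time is made discrete and the density is encoded in a rational function. In Sec. IV we solve the conditions obeyed by this function and derive the differential equations. Large times and finite lattices are discussed in Sec. V, and Sec. VI contains the conclusions. The transfer matrix is treated in Appendix A and the finite-size bounds in Appendix B.

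## II. The model and its exact density

We use the link representation of [2]. Each of the sites $1,\dots,L$ either carries a defect or is linked to another site. Links do not cross and do not pass over defects. Every bond $j=(j,j+1)$ has an independent Poisson clock of rate one. When it rings, the generator $e_j$ links $j$ to $j+1$, with the following side effects:

- If both sites had other partners, these partners become linked.
- If one site carried a defect, the defect hops to the former partner of the other site.
- If both sites carried defects, the two defects disappear.

The Hamiltonian is $H=\sum_j(1-e_j)$. At $t=0$ every site carries a defect, and $N_d(t,L)$ denotes the mean number of defects at time $t$.

To picture a history, draw a vertical strand of height $t$ above each site. At each ring of bond $j$, cut the strands $j$ and $j+1$, join the two lower ends, and join the two upper ends. A site carries a defect at time $t$ exactly when the line starting there ends at time $0$. We call such a line a *through-line*.

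A bond which has not rung will be called *silent*. No line crosses a silent bond, and silent bonds have density $e^{-t}$. The process is therefore well defined on the infinite lattice, where a given site carries a defect with probability
$$\rho(t)=\lim_{L\to\infty}N_d(t,L)/L .$$

Our main result is the following. *Put $m=3\sqrt3$. Let $\varphi(t)$ be the solution, analytic at $t=0$, of*
$$\varphi''+\frac{\varphi'}{t}=\frac{27}{2}\sinh2\varphi-\frac{\sqrt3}{t}\cosh\varphi,\qquad \varphi(0)=\tfrac12\ln3 .\tag{2}$$
*Then $\varphi$ extends analytically to all $t\geq0$, and*
$$\boxed{\ \rho(t)=\varphi'(t)+m\sinh\varphi(t)\ }\tag{3}$$

Equation (2) fixes the Taylor coefficients of $\varphi$ recursively, so the solution is unique. For $\eta=e^{\varphi}$ it is the Painlevé III equation
$$\eta''=\frac{\eta'^2}{\eta}-\frac{\eta'}{t}-\frac{\sqrt3}{2t}(\eta^2+1)+\frac{27}{4}\Big(\eta^3-\frac1\eta\Big).$$
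We shall prove (2) and (3) in the equivalent first-order form
$$\varphi'=\rho-m\sinh\varphi,\qquad (t\rho)'=m\Big[\Big(t\rho-\frac13\Big)\cosh\varphi+\sinh\varphi\Big].\tag{4}$$

At short times these equations give
$$\rho=1-2t+3t^2-\frac{11}{3}t^3+\frac{47}{12}t^4+O(t^5).\tag{5}$$
This can be checked against the rules of the model. Let $P$ be the density of pairs of adjacent defects, and $W$ that of pairs of defects whose inner neighbors are linked to each other. Then $\rho'=-2P$ and $P'=-3P+2W$. Up to order $t^2$, only the pattern $D(\,)D$ contributes to $W$. It is destroyed at rate $4$. It is created from $DDDD$, which has probability $1-5t+O(t^2)$, and from $(\,)DD$ and $DD(\,)$, each of probability $t+O(t^2)$. Hence $W=t-\frac72t^2+O(t^3)$, which reproduces (5).

## III. The defects as lines crossing a strip

We first show that $\rho$ is analytic on $[0,\infty)$, so that it will be enough to prove (4) for small $t$. Decompose $\rho$ according to the positions of the nearest silent bonds on the two sides of the given site. There are $\ell+1$ choices with $\ell$ bonds in between. Each contributes
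$$e^{-(\ell+2)t}\sum_k c_k\frac{t^k}{k!},$$
where $c_k$ counts some of the words of length $k$ in which each of $\ell$ letters occurs. For complex $t$ this is bounded by $e^{-(\ell+2)\operatorname{Re}t}(e^{|t|}-1)^\ell$. The sum therefore converges locally uniformly in the open set $e^{|t|}-1<e^{\operatorname{Re}t}$, which contains $[0,\infty)$.

Next we make time discrete. Take an infinite horizontal strip of $n$ rows of square tiles, chosen independently.

- A tile of type I joins its bottom edge to its right edge and its left edge to its top edge. It has probability $1-p$.
- A tile of type II is the mirror image and has probability $p$.

Let $\rho_n(p)$ be the mean number, per column, of lines joining the two sides of the strip.

A row of type I tiles shifts all strands by one step. In the frame moving with this shift, an isolated tile of type II acts as a generator $e_j$, and a bond which receives no such tile is crossed by no line. For $p=t/n$, the type II tiles in any fixed window of bonds converge to the Poisson clocks, and the probability that two of them share a row tends to zero. A large window contains silent bonds on both sides of the origin with probability close to one. Therefore
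$$\rho(t)=\lim_{n\to\infty}\rho_n(t/n).\tag{6}$$

Integrability enters through one statement, proved in Appendix A. Define
$$\omega(s)=\frac{s-3}{s+1},\qquad s_0=\frac2p-1 .$$
The map $\omega$ has order three and fixed points $\pm i\sqrt3$. Two of its orbits are $\infty\to1\to-1$ and $0\to-3\to3$.

*For $0<p\le\frac14$ there is an even rational function $Y(s)$ with the following properties.*

a) *$Y(\infty)=\rho_n(p)$. The only possible poles are at $\pm1$, of order at most one, and at $\pm(1-2p)$, of order at most $n$.*

b) *$Y(3)=0$.*

c) *$Y(s)+Y(\omega(s))$ vanishes at least to order $n$ at $s=-s_0$.*

d) *$Y(i\sqrt3)=3$.*

We write $Y_k(s)=Y(\omega^k(s))$. Since $\omega(-s)=-\omega^2(s)$, we have $Y_1(-s)=Y_2(s)$. Note that $\omega(s_0)=1-2p$, and that the poles of $Y_0+Y_1$ other than $s_0$ and $\infty$ lie in $|s|\le5/3$. Properties a) and c) thus imply that
$$(Y_0+Y_1)\Big(\frac{s_0-s}{s_0+s}\Big)^n\quad\text{is holomorphic for }|s|\ge2\text{ and is }O(s)\text{ at infinity.}\tag{7}$$

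## IV. The differential equations for the density

### A. Removing the symmetry of order three

Let $\sigma_1,\sigma_3$ be the Pauli matrices and $\epsilon=\sigma_3\sigma_1$. They obey
$$[\sigma_3,\sigma_1]=2\epsilon,\qquad[\sigma_3,\epsilon]=2\sigma_1,\qquad[\epsilon,\sigma_1]=2\sigma_3 .$$
Put
$$A(s)=\begin{pmatrix}Y_0&-Y_0-Y_2\\ Y_0+Y_1&-Y_0\end{pmatrix},\qquad C=\begin{pmatrix}1&-2\\2&-1\end{pmatrix},\qquad G(s)=s+C .$$
One has $C^2=-3$ and $\det G=s^2+3$. With $M=(1+C)/2$, direct multiplication gives
$$A(\omega(s))=M^{-1}A(s)M,\qquad G(\omega(s))=\frac{2}{s+1}\,G(s)M .$$
The matrix $\tilde A=GAG^{-1}$ is thus invariant under $\omega$. It is therefore a rational function of
$$J=s+\omega(s)+\omega^2(s)=\frac{s(s^2-9)}{s^2-1}.$$
This variable satisfies
$$J^2+27=\frac{(s^2+3)^3}{(s^2-1)^2},\qquad\frac{dJ}{J^2+27}=\frac{ds}{s^2+3}.\tag{8}$$

At $s=\pm i\sqrt3$ the matrix $\tilde A$ has at most a simple pole in $s$. By (8), the order of a pole of a function of $J$ at these points is a multiple of three. So $\tilde A$ is regular there. Its only possible poles are $J=\infty$ and $J=\pm J_0$, where $J_0=J(s_0)$.

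Properties b) and d) become two linear conditions. By b), $A(0)$ annihilates $(1,1)^T$, and $G(0)$ maps this vector to $(-1,1)^T$. By d), $A(i\sqrt3)=3C$. The first column of $G(i\sqrt3)$ is $\xi=(1+i\sqrt3,\,2)^T$, and $C\xi=i\sqrt3\,\xi$. Using $\tilde AG=GA$ and $GC=CG$, we get
$$\tilde A\big|_{J=0}\begin{pmatrix}1\\-1\end{pmatrix}=0,\qquad\tilde A\big|_{J=J_*}\,\xi=J_*\,\xi,\qquad J_*=J(i\sqrt3)=3\sqrt3\,i.\tag{9}$$

### B. A factorization problem

For $|J|\ge9$, let $s(J)$ be the branch with $s\sim J$ at infinity. It is odd and holomorphic. It satisfies $|s|>2$, because $|J|<9$ on the circle $|s|=2$. Define $\Psi_0=G/\sqrt{s^2+3}$, with the root asymptotic to $s$. Then $\det\Psi_0=1$, $\Psi_0(\infty)=1$ and, by (8),
$$\Psi_0(-J)=\sigma_1\Psi_0(J)\sigma_1,\qquad\partial_J\Psi_0=-\frac{C}{J^2+27}\,\Psi_0 .\tag{10}$$

Take $p=t/n$. Since $J_0=2n/t+O(1)$,
$$E_n(J)=\Big(\frac{J_0+J}{J_0-J}\Big)^n\longrightarrow e^{tJ}$$
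uniformly on compact sets. Let $E$ stand for $E_n$ or for $e^{tJ}$. We look for matrices $\Phi_+$ and $\Phi_-$, holomorphic and invertible inside and outside the circle $|J|=10$ respectively, such that
$$\Phi_+\Psi_0=\Phi_-E^{\sigma_3/2}\quad\text{on }|J|=10,\qquad\Phi_-(\infty)=1.\tag{11}$$

For the pair $\Phi_+$, $\Phi_-\Psi_0^{-1}$ this is a Riemann-Hilbert problem with jump $\Psi_0E^{\sigma_3/2}\Psi_0^{-1}$. The jump has determinant one. For small $t$ and large $n$ it is holomorphic and uniformly close to the identity on $9\le|J|\le11$. Such a problem has a unique solution, given by a convergent Neumann series [16]. The solution depends continuously on $E$, and analytically on $t$ when $E=e^{tJ}$. For $E=1$ it is $\Phi_+=1$, $\Phi_-=\Psi_0$.

Since $E(-J)=1/E(J)$, uniqueness gives $\Phi_\pm(-J)=\sigma_1\Phi_\pm(J)\sigma_1$. We may thus define numbers $h,v$ and a vector $w$ by
$$\Phi_-=1+\frac{h\sigma_3-v\epsilon}{J}+O(J^{-2}),\qquad w=\Phi_+(J_*)\,\xi .\tag{12}$$
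We also put
$$w_\pm=w_2\pm w_1,\qquad g=J_*\,\frac{w_-}{w_+}.\tag{13}$$
For $E=1$ one finds $w_+=3+i\sqrt3$ and $g=3$. So $w_+$ and $g$ do not vanish for small $t$ and large $n$.

Now take $E=E_n$ and consider
$$B(J)=\Phi_+\tilde A\,\Phi_+^{-1}=\Phi_-\begin{pmatrix}Y_0&-E_n(Y_0+Y_2)\\E_n^{-1}(Y_0+Y_1)&-Y_0\end{pmatrix}\Phi_-^{-1}.\tag{14}$$
The two expressions agree on the circle by (11). The first is holomorphic inside, since $J_0>10$. Outside, $E_n$ has the same zero and pole as $[(s_0+s)/(s_0-s)]^n$. By (7) and its image under $s\to-s$, the second expression is holomorphic there and is $O(J)$. Liouville's theorem shows that $B$ is a polynomial of degree at most one.

The matrix $B$ is traceless and obeys $B(-J)=-\sigma_1B(J)\sigma_1$. It is therefore a combination of $J\sigma_1$, $\sigma_3$ and $\epsilon$. Since $\Phi_+(0)$ commutes with $\sigma_1$, the first condition (9) gives $B(0)(1,-1)^T=0$. Thus
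$$B=\beta J\sigma_1-k(\sigma_3+\epsilon)$$
for some constants $\beta,k$. The second condition (9) reads $B(J_*)w=J_*w$, that is,
$$\beta J_*w_2-kw_+=J_*w_1,\qquad\beta J_*w_1+kw_+=J_*w_2 .$$
The sum of these equations gives $\beta=1$, and their difference gives $k=g$.

By (14), $Y_0$ is the upper left entry of $\Phi_-^{-1}B\,\Phi_-$. Letting $J\to\infty$ and using (12), we find $\rho_n=2v-g$. By (6) and continuity in $E$,
$$\rho(t)=2v(t)-g(t)\tag{15}$$
for small $t$, where from now on $v$ and $g$ are computed with $E=e^{tJ}$.

### C. The dependence on time

Let $\Psi=\Phi_+\Psi_0=\Phi_-e^{tJ\sigma_3/2}$. We compute its logarithmic derivatives from the first form inside the circle and from the second form outside.

The matrix $\partial_t\Psi\,\Psi^{-1}$ extends to an entire function of $J$. By (10), $\partial_J\Psi\,\Psi^{-1}$ has only simple poles, at $\pm J_*$. The behavior of both at infinity follows from (12). Liouville's theorem and the symmetry $J\to-J$ then give
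$$\partial_t\Psi=\Big(\frac J2\sigma_3+v\sigma_1\Big)\Psi,\qquad\partial_J\Psi=\Big(\frac t2\sigma_3+\frac{Q(J)}{J^2+27}\Big)\Psi,\tag{16}$$
where, for some functions $a(t)$ and $b(t)$,
$$Q(J)=tvJ\sigma_1+a\sigma_3+b\epsilon,\qquad Q(J_*)=-\Phi_+(J_*)\,C\,\Phi_+(J_*)^{-1}.\tag{17}$$
The $\sigma_1$ component of the compatibility condition of (16) is
$$(tv)'=b.\tag{18}$$

Since $\Psi_0$ does not depend on $t$, the first equation (16) also holds for $\Phi_+$, and hence for $w$ with $J=J_*$. In components,
$$w_+'=vw_+-\tfrac12J_*w_-,\qquad w_-'=-vw_--\tfrac12J_*w_+ .$$
With (13), (15) and $J_*^2=-27$, this gives
$$g'=\frac{27+g^2}{2}-2vg=\frac{27-g^2}{2}-\rho g.\tag{19}$$

By (17), $Q(J_*)w=-\frac13J_*w$. The sum and the difference of the two components of this equation are
$$(b-a)\,g=27tv+9,\qquad a+b=\Big(\frac13-tv\Big)g .$$
Eliminating $a$ and using (18), we obtain
$$2(tv)'=tv\,\frac{27-g^2}{g}+\frac9g+\frac g3 .$$
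We substitute $2v=\rho+g$ and use (19), with the result
$$(t\rho)'=t\rho\,\frac{27+g^2}{2g}+\frac9g-\frac{2g}{3}.\tag{20}$$
For $g=me^{-\varphi}$, Eqs. (19) and (20) are the two equations (4), and $g(0)=3$ means $\varphi(0)=\frac12\ln3$.

It remains to remove the restriction to small $t$. Define $\varphi$ by the first equation (4), with the true density $\rho$ as input. Since $0\le\rho\le1$ and $m\sinh\varphi(0)=3$, the solution satisfies
$$0<\varphi(t)\le\tfrac12\ln3 .\tag{21}$$
It therefore exists on all of $[0,\infty)$, and it is analytic because $\rho$ is. The second equation (4) is a relation between analytic functions which holds for small $t$, so it holds for all $t\ge0$. This proves (2) and (3).

## V. Large times and finite lattices

Put $\tau=mt$ and $y=t\rho$, and let a dot denote $d/d\tau$. Equations (4) become
$$\dot\varphi=\frac y\tau-\sinh\varphi,\qquad\dot y=\Big(y-\frac13\Big)\cosh\varphi+\sinh\varphi .\tag{22}$$
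The second equation is linear in $y$. Its homogeneous solutions grow exponentially, whereas $0\le y\le t$ because $\rho$ is a probability. Hence
$$\frac13-y(\tau)=\int_\tau^\infty\sinh\varphi(x)\,\exp\Big(-\int_\tau^x\cosh\varphi\Big)\,dx .\tag{23}$$
The right side is positive by (21), so
$$\rho(t)<\frac1{3t}\qquad\text{for all }t>0.\tag{24}$$

Defects are never created, so $\rho'\le0$. From $\varphi''=\rho'-m\varphi'\cosh\varphi$ and $\varphi'(0)=-2$ it follows that $\varphi$ is strictly decreasing. The right side of (23) is an average of $\tanh\varphi(x)$ over $x>\tau$, with a weight of total mass one. It is thus smaller than $\tanh\varphi(\tau)$. By (22), $t\rho(t)$ is strictly increasing.

To get the asymptotic expansion, we write (22) as
$$\varphi(\tau)=e^{-\tau}\varphi(0)+\int_0^\tau e^{x-\tau}\Big[\frac yx-(\sinh\varphi-\varphi)\Big]dx,\tag{25}$$
$$y(\tau)=\frac13-\int_\tau^\infty e^{\tau-x}\Big[\sinh\varphi+\Big(y-\frac13\Big)(\cosh\varphi-1)\Big]dx.\tag{26}$$
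Both kernels map a bounded function with an expansion in $1/x$ up to $O(x^{-k})$ to a function with an expansion in $1/\tau$ up to $O(\tau^{-k})$.

Equations (21), (24) and (25) give $\varphi=O(1/\tau)$ and $y=O(1)$. Suppose $\varphi$ has an expansion up to $O(\tau^{-k})$ and $y$ has one up to $O(\tau^{-k+1})$. Then (26) gives $y$ up to $O(\tau^{-k})$, after which (25) gives $\varphi$ up to $O(\tau^{-k-1})$. By induction both functions have complete expansions, and by (22) so do their derivatives. Matching coefficients in (22), we find
$$\sinh\varphi=\frac1{3\tau}+\frac1{3\tau^3}+O(\tau^{-4}),\qquad y=\frac13-\frac1{3\tau}+\frac1{3\tau^2}-\frac{53}{54\tau^3}+O(\tau^{-4}).$$
In the original variables,
$$\boxed{\ \rho(t)=\frac1{3t}-\frac1{9\sqrt3\,t^2}+\frac1{81\,t^3}-\frac{53}{4374\sqrt3\,t^4}+O(t^{-5})\ }\tag{27}$$
The first two corrections amount to a shift of the origin of time: $\rho=1/[3(t+t_0)]+O(t^{-4})$ with $t_0=1/(2v_s)$.

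The result carries over to finite lattices. In Appendix B we show that there is a constant $c$ such that, for all $t$ and $L$,
$$L\rho(t)-c\le N_d(t,L)\le L\rho(t)+2.\tag{28}$$
In particular $N_d\sim L/(3t)$ throughout the range $1\ll t\ll L$. Any limit $f(x)$ of $N_d$ at fixed $x=t/L$, such as the scaling functions measured in [2] for even and odd $L$, obeys $f(x)=1/(3x)+O(1)$.

We can now compare with (1). Equation (27) confirms the $1/t$ law and the absence of a logarithm. The fitted amplitude is about 3% too small. The exact coefficient of $t^{-2}$ is $-0.064\ldots$, opposite in sign to the fitted one. This coefficient is very sensitive to how time is counted in a simulation: replacing $t$ by $t-1$ changes it by $1/3$. We cannot tell whether this explains the difference.

## VI. Conclusions

The density of defects in the raise and peel model, started from a full lattice, is given at all times by the Painlevé III function defined in (2) and (3). The behavior at infinity follows without solving a connection problem, because the bound $0\le\rho\le1$ excludes the growing solutions. The amplitude $1/3$ agrees with the prediction of conformal invariance and is obtained here from the microscopic rules.

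We have not treated the jump distribution, the fluctuations of the density, or the full scaling function $f(t/L)$, which were also measured in [2]. The fluctuations may be accessible by the same method, since the identities of Appendix A hold for any weight of the through-lines.

## Appendix A: The transfer matrix and the function $Y$

We build the strip of Sec. III from left to right. A vertical cut meets $n$ strands, numbered from bottom to top. A state is a planar pattern in which each strand is linked to another strand, to the lower wall, or to the upper wall.

Besides the generators $e_i$, we use an operator $f$ which cuts the lowest strand and attaches both ends to the lower wall. The operator $\bar f$ does the same with the highest strand and the upper wall. A completed line joining the two walls is erased with a factor $\gamma$. All other completed lines and loops are erased with a factor $1$.

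**Local relations.** Put $\lambda=\pi/3$ and
$$R_i(u)=1+r(u)(e_i-1),\qquad r(u)=\frac{\sin u}{\sin(\lambda+u)},$$
$$K(u)=1+\kappa(u)(f-1),\qquad\kappa(u)=\frac{\sqrt3\,\sin u}{\sin(\lambda/2+u)} .$$
Define $\bar K$ in the same way from $\bar f$. The $R_i$ are the usual Temperley-Lieb solutions of the Yang-Baxter equation
$$R_i(u)R_{i+1}(u+u')R_i(u')=R_{i+1}(u')R_i(u+u')R_{i+1}(u).$$
Elementary trigonometry gives
$$R_i(u)R_i(-u)=K(u)K(-u)=1,\qquad r(\lambda-u)=1-r(u),\qquad r(2u)\,\kappa(\lambda-u)=\kappa(u).\tag{A1}$$

The reflection equation
$$R_1(u-u')K(u)R_1(u+u')K(u')=K(u')R_1(u+u')K(u)R_1(u-u')$$
also holds, and so does its analog at the upper wall. To check it, write $R_1\propto1+xe_1$ and $K\propto1+kf$, where $x=2/(U-1)$, $k=6/(U-3)$ and $U=\sqrt3\cot u$. Since $e_1fe_1=e_1$, the difference of the two sides is proportional to $e_1f-fe_1$ times
$$x_-(k+k'+kk')+x_+(k'-k)+x_-x_+k'(1+k),$$
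where $x_\pm=x(u\pm u')$ and $k'=k(u')$. This vanishes on inserting $\sqrt3\cot(u\pm u')=(UU'\mp3)/(U'\pm U)$.

Each of these relations is an identity between diagrams which involve at most one wall. They therefore hold for every $\gamma$.

**The transfer matrix.** Let $\cup$ create two linked strands $n+1,n+2$, and let $\cap$ join and remove them. For parameters $z_1,\dots,z_n$ define
$$T(u)=\cap\,\bar K(\lambda-u)\,R_n(u-z_n)\cdots R_1(u-z_1)\,K(u)\,R_1(u+z_1)\cdots R_n(u+z_n)\,\cup .\tag{A2}$$
This is Sklyanin's double-row transfer matrix. The Yang-Baxter, unitarity, crossing and reflection relations above imply
$$[T(u),T(u')]=0 .\tag{A3}$$
See [17,18] for this theorem, whose proof uses only the local relations, and [19] for the loop model with two walls. We need three further identities:
$$T(0)=1,\qquad T(\lambda-u)=T(u),\qquad T(z_i)T(-z_i)=1.\tag{A4}$$

The first follows from $K(0)=1$, unitarity, and $\cap\bar K\cup=1$.

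For the second we follow [18]. The operator $T(u)$ adds two columns, in which a tile of type I has weights $r(u+z_i)$ and $r(\lambda-u+z_i)$ respectively. Insert $R(\lambda-2u)R(2u-\lambda)=1$ on the two vertical strands. The Yang-Baxter equation moves $R(2u-\lambda)$ to the lower wall and $R(\lambda-2u)$ to the upper wall, exchanging the two columns on the way. At the lower wall, the weight for both strands to be attached to the wall becomes
$$[1-r(2u-\lambda)]\,\kappa(u)=\kappa(\lambda-u)$$
by (A1), and the complementary weight joins them to each other. So $K(u)$ turns into $K(\lambda-u)$. In the same way $\bar K(\lambda-u)$ turns into $\bar K(u)$.

For the third, the last relation (A1) gives $\cap\,\bar K(\lambda-z)R_n(2z)\,\cup=\bar K(z)$ on $n$ strands. Since $R_n(0)=1$, we get
$$T(z_n)=X\bar K(z_n),\qquad T(-z_n)=\bar K(-z_n)X^{-1},$$
where $X=R_{n-1}(z_n-z_{n-1})\cdots K(z_n)\cdots R_{n-1}(z_n+z_{n-1})$. This proves the case $i=n$. The other cases follow because, by the Yang-Baxter equation, conjugation by $R_i(z_{i+1}-z_i)$ exchanges $z_i$ and $z_{i+1}$ in $T$.

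**Definition of $Y$.** Since $\kappa(\lambda/2)=1$, the operator $T(\lambda/2)$ adds two columns of the strip of Sec. III, with $p_i=r(\lambda/2-z_i)$ in row $i$. Let $0\le p_i<1$. For $\gamma=1$ this matrix is stochastic. From any state, $n$ columns of type I tiles lead to the state in which all strands are attached to the lower wall. The eigenvalue $1$ is therefore algebraically simple.

For $\gamma$ near $1$ this eigenvalue continues to a simple eigenvalue, with an eigenvector $|\Omega_\gamma\rangle$ which is analytic in $\gamma$ and in the $p_i$. By (A3),
$$T(u)|\Omega_\gamma\rangle=\Lambda(u,\gamma)|\Omega_\gamma\rangle\quad\text{for all }u.$$
Let $\langle0|$ be the row vector with all entries one, and normalize by $\langle0|\Omega_\gamma\rangle=1$. At $\gamma=1$ we have $\langle0|T(u)=\langle0|$, so $\Lambda(u,1)=1$. We define
$$Y(s)=\frac12\,\partial_\gamma\Lambda\Big|_{\gamma=1}=\frac12\,\langle0|\,\partial_\gamma T(u)\big|_{\gamma=1}\,|\Omega_1\rangle,\qquad s=\sqrt3\cot\Big(\frac\lambda2-u\Big).\tag{A5}$$
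This is a rational function of $s$. The maps $u\to\lambda-u$ and $u\to u-\lambda$ correspond to $s\to-s$ and $s\to\omega(s)$. The points $u=\lambda/2,\,0,\,z_i$ correspond to $s=\infty,\,3,\,2/p_i-1$. By (A4), $Y$ is even. We now verify a)–d) for $p_1=\dots=p_n=p$.

a) The poles are read off from (A2). The vector $|\Omega_1\rangle$ is the law of the connections made by a half-infinite strip. Hence $2Y(\infty)$ is the mean number of wall-to-wall lines whose rightmost point lies in two given columns. All lines are finite, so by translation invariance this number is $2\rho_n(p)$.

b) This follows from $T(0)=1$.

c) Take the $p_i$ distinct and close to $p$. By (A4), $\Lambda(\lambda-z_i,\gamma)\Lambda(-z_i,\gamma)=1$. Differentiation in $\gamma$ shows that $Y(s)+Y(\omega(s))$ vanishes at the $n$ points $s=1-2/p_i$. This function is holomorphic near $-s_0$ and depends continuously on the $p_i$. When all $p_i\to p$, the $n$ zeros merge at $-s_0$.

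d) At $s=i\sqrt3$ the parameter $u$ is at imaginary infinity, where $T$ is finite and independent of the $z_i$. Its eigenvalue $\Lambda$ is continuous in $p\in[0,\frac14]$ and belongs to a fixed finite set. It is therefore independent of $p$, and so is $Y(i\sqrt3)$.

We evaluate this constant at $p=0$, where $Y$ can have poles only at $\pm1$. As $p\to0$, the function in (7) converges to $Y_0+Y_1$, uniformly on $|s|=2$. Recall that (7) uses only a) and c). The maximum principle, applied after division by $s$, shows that the limit is $O(s)$ at infinity. So the poles of $Y$ at $\pm1$ are at most simple. Together with evenness, $Y(3)=0$ and $Y(\infty)=\rho_n(0)=1$, this forces $Y=(s^2-9)/(s^2-1)$. Its value at $i\sqrt3$ is $3$.

## Appendix B: Bounds for a finite lattice

In the space-time picture of Sec. II, color the column between the strands $j$ and $j+1$ black for even $j$ and white for odd $j$. A ring of bond $j$ cuts column $j$ and joins the columns $j-1$ and $j+1$. Each color is then a continuum percolation model with cuts and bridges of rate one. We call a connected region of one color *spanning* if it reaches both time $0$ and time $t$. Spanning regions alternate in color and are separated by the through-lines.

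**The upper bound.** Remove all rings of one bond in a finite chain. The regions meeting its column merge into a single spanning region, and the other regions of that color are unchanged. The number of spanning regions of that color grows by at most one. The colors of the two outermost spanning regions are fixed, so the number of through-lines grows by at most two. Cutting a chain of $kL$ sites into $k$ equal pieces, we obtain
$$kN_d(t,L)\le N_d(t,kL)+2(k-1).$$
Dividing by $k$ and letting $k\to\infty$ gives the upper bound in (28).

**The lower bound.** On the infinite lattice, the mean number of through-lines ending at the sites $1,\dots,L$ is $L\rho(t)$. Those which use no ring of the bonds $0$ and $L$ are also through-lines of the finite chain. It is therefore enough to bound, uniformly in $t$, the mean number $\mu(t)$ of through-lines using a ring of bond $0$. Clearly $\mu(t)\le2t$, so we may take $t$ large.

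We use two published results, which are not needed elsewhere in this paper.

- In continuum percolation with equal rates, a large rectangle of fixed aspect ratio is crossed in a prescribed direction with probability bounded away from zero. This is the box-crossing property of [20], Theorem 1.5 and Sec. 5, at $q=1$.
- Increasing events are positively correlated, and the probability that they occur disjointly is at most the product of their probabilities [21].

Consider the event that white crosses $[-2t,2t]\times[0,t]$ horizontally, and crosses both $[-2t,-t]\times[0,t]$ and $[t,2t]\times[0,t]$ vertically. Its probability is at least some $\delta>0$ independent of $t$. On this event no black spanning region meets column $0$.

Distinct regions are disjoint, so the probability that at least $k$ black spanning regions meet column $0$ is at most $(1-\delta)^k$. Every through-line counted by $\mu(t)$ borders such a region, and each region is bordered by two through-lines. Hence $\mu(t)\le2/\delta$, which completes the proof of (28).
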